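\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\I{\mathbb I}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On acceleration laws and strange attractors\\ in the inhomogeneous Bilimovich system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact laws of unbounded acceleration of a rigid body under the constraint $p-g(t)q=\alpha$, where $g$ is periodic and analytic. If an explicit average is nonzero, then either all fast motions accelerate exponentially or all motions are ultimately bounded. If it vanishes, then under explicit nondegeneracy conditions all accelerating motions obey one power-logarithmic law, whose constant we compute. For a diagonal inertia tensor with distinct moments and $g=\cos t$ the angular velocity grows like $t^2/\ln^3t$. Such motions always exist, and they are typical exactly when the third moment of inertia is not the intermediate one. We also prove that a strange attractor can coexist with exponential acceleration.
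\end{abstract}

\section{Introduction}
Let a rigid body with inertia tensor $\I$ rotate without external forces, and let its angular velocity $\omega=(p,q,r)$ in the body frame satisfy
\begin{equation}\label{con}
(n,\omega)=p-g(t)\,q=\alpha,\qquad n=(1,-g(t),0).
\end{equation}
At $\alpha=0$ this is the constraint of Bilimovich, which conserves the energy \cite{bil,bt20}. At constant $g$ and $\alpha\neq0$ we get the inhomogeneous Suslov problem, whose integrable cases are studied in \cite{nar14}.

The case of periodic $g$ and $\alpha\ne0$ was explored numerically by Borisov, Mikishanina and Tsiganov \cite{bmt}. For $g=\cos t$ and several inertia tensors they observed strange attractors and noncompact attractive curves of the Poincar\'e map. They described the motion along these curves by fitted polynomials of degree one to six, and left the true asymptotics open. Similar observations for the Suslov problem with variable parameters are reported in \cite{bm20}.

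Nonholonomic acceleration has been proved for some other systems. The Chaplygin sleigh with a rotor \cite{bbkm} and the Roller Racer \cite{bm23} speed up like $t^{1/3}$. The closest work is that of Bizyaev, Bolotin and Mamaev \cite{bbm21}, who obtained the laws $t^{1/3}$, $t^{1/2}$ and $t$ for a class of periodic planar quadratic systems. In their class the direction of stable fast motion never loses stability. In the Bilimovich system it does so whenever $n(t)$ crosses a principal axis of inertia. The body then reverses its rotation abruptly, and we shall see that these reversals can dominate the energy balance.

In this note we replace the fits of \cite{bmt} by theorems for an arbitrary inertia tensor and an arbitrary analytic periodic $g$, apart from explicitly described degenerate cases. Theorems \ref{t1} and \ref{t2} give a criterion for acceleration, the size of the set of accelerating motions, and the asymptotics of \emph{every} such motion. The possible orders of growth of the angular velocity are
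\[
e^{\mu t},\qquad \frac{t^{m+1}}{\ln^{m}t}\ \mbox{ and }\ \frac{t^{m+1}}{\ln^{2m+1}t}\quad(m\mbox{ odd}),\qquad t^{(m+1)/2}\quad(m\ge2\mbox{ even}),\qquad t.
\]
The three accelerating examples of \cite{bmt} turn out to follow three different laws: $t^2/\ln^3t$, $t$ and $e^{\mu t}$. The boundedness criterion proposed there for diagonal tensors needs a correction, which is given in Section \ref{s-two}. Theorem \ref{t3} establishes the existence of strange attractors.

\section{Fast rotations under a periodic rheonomic constraint}
We start from the Lagrange--d'Alembert equations
\begin{equation}\label{eul}
\I\dot\omega=\I\omega\times\omega+\lambda n .
\end{equation}
Throughout, $\alpha\neq0$, the function $g$ is real-analytic with period $T$, and the vector
\[
u=n\times\I n
\]
does not vanish identically in $t$. Its zeros are the instants at which $n$ is a principal axis.

Let us introduce a positively oriented frame $e_0,e_1,e_2$ with $(\I e_i,e_j)=\delta_{ij}$. We take $e_0$ along $\I^{-1}n$. To get $e_2$ we divide $u$, which is a polynomial in $g$, by the greatest common divisor of its components and normalize. This frame is analytic and $T$-periodic, and the constraint means that
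\[
\omega=ze_0+xe_1+ye_2,\qquad z=\alpha\,(n,\I^{-1}n)^{-1/2}.
\]
Put
\[
\delta=(\det\I)^{-1/2},\quad J_{ij}=\delta\,(\I e_i,\I e_j),\quad \Omega_{ij}=(\dot e_i,\I e_j)=-\Omega_{ji},\quad M=(n,\I^{-1}n)\det\I .
\]
Then $J/\delta$ is the matrix of $\I$ in this frame, $J_{02}=0$ because $(\I n,e_2)=0$, and $e_0\times e_1=\delta\,\I e_2$ together with its cyclic permutations. Differentiating $x=(\I\omega,e_1)$ and $y=(\I\omega,e_2)$ along (\ref{eul}) gives
\begin{equation}\label{xy}
\begin{aligned}
\dot x&=-axy-hx+by+f_1,\\
\dot y&=ax^2+(c-b)x+hy+f_2,
\end{aligned}
\end{equation}
with periodic coefficients
\begin{gather*}
a=J_{01},\qquad b=z(J_{22}-J_{00})+\Omega_{12},\qquad c=z(J_{22}-J_{11}),\\
h=-zJ_{12},\qquad f_1=z\Omega_{10},\qquad f_2=z\Omega_{20}-z^2a .
\end{gather*}
Substituting $n=(n,\I^{-1}n)^{1/2}\,\I e_0$ and $\delta\,\I e_0=J_{00}e_0+ae_1$, we also find
\begin{equation}\label{ah}
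u=Ma\,e_2,\qquad h=-\alpha\,\frac{(\I u,\I n)}{(\I u,u)} .
\end{equation}
So $a$ has the same zeros as $u$, finitely many per period. We set
\[
H(t)=\int_0^th(s)\,ds,\qquad \mu=H(T)/T .
\]
In the coordinates $x=\rho\sin\phi$, $y=\rho\cos\phi$ the kinetic energy is $(\rho^2+z^2)/2$, and
\begin{align}
\frac d{dt}(\ln\rho-H)&=c\sin\phi\cos\phi-2h\sin^2\phi+O(1/\rho),\label{rho}\\
\dot\phi&=-(a\rho+2h\cos\phi+c\sin\phi)\sin\phi+b+O(1/\rho).\label{phi}
\end{align}
Since $\dot\rho=O(1+\rho)$, all solutions are global. Moreover, if $\rho$ takes a large value $\rho_0$ at some instant, then $\rho\asymp\rho_0$ during the adjacent periods. All estimates in terms of $\rho_0$ below are uniform over solutions.

We say that a solution \emph{escapes} if $\rho\to\infty$ as $t\to+\infty$. We denote by $\mathcal E$ the set of initial points of escaping solutions in the plane $t=0$, and by $F$ the Poincar\'e map of this plane. The coordinates $(x,y)$ and $(q,r)$ on it differ by an affine change.

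\subsection{Exponential acceleration}
\begin{theorem}\label{t1}
Let $\mu\neq0$. There is $R>0$ with the following properties. If $\mu>0$, every solution either satisfies $\rho\le R$ for all $t\ge0$ or escapes, and in the latter case $\rho(t)e^{-H(t)}$ has a finite positive limit. If $\mu<0$, every solution satisfies $\limsup_{t\to+\infty}\rho\le R$.
\end{theorem}

\begin{proof}
Let $\rho_0=\rho(0)$ be large. Multiply the second equation (\ref{xy}) by $a$ and integrate $a\dot y$ by parts. This gives $\int_0^Ta^2x^2dt=O(\rho_0)$, and hence
\[
\int_0^T|a\sin\phi|\,dt=O(\rho_0^{-1/2}).
\]
The zeros of $a$ have finite order, so the set where $|a|<\rho_0^{-1/4}$ has measure $O(\rho_0^{-\vartheta})$ per period for some $\vartheta\in(0,1/4]$. Therefore $\int_0^T|\sin\phi|\,dt=O(\rho_0^{-\vartheta})$, and (\ref{rho}) yields, for any value of $\mu$,
\begin{equation}\label{rough}
\ln\rho(t)=\ln\rho_0+H(t)+O(\rho_0^{-\vartheta}),\qquad 0\le t\le T .
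\end{equation}
If $\mu>0$, the map $F$ multiplies large values of $\rho$ by at least $e^{\mu T/2}$, so the errors in (\ref{rough}) over successive periods are summable. If $\mu<0$, it multiplies large values by at most $e^{\mu T/2}$ and sends bounded sets to bounded sets.
\end{proof}

The exponent $\mu$ is proportional to $\alpha$, so a change of the sign of $\alpha$ exchanges the two regimes.

\subsection{Power-logarithmic acceleration}
Now let $\mu=0$, so that $H$ is periodic. We define three numbers $\gamma$, $\ell$ and $K$. If $a$ has no zeros, then
\begin{equation}\label{Kreg}
\gamma=1,\qquad\ell=0,\qquad K=\sgn a\int_0^Te^{-H}\Bigl(\frac{bc}a+f_2\Bigr)dt .
\end{equation}
In this case (\ref{xy}) can be brought to the form studied in \cite{bbm21}, where the linear law was found. The main novelty lies in the other case.

Suppose that $a$ has zeros $t_j\in[0,T)$. Near such a zero write $|a|\sim\kappa_j|t-t_j|^m$ and put $\nu=1/(m+1)$. We assign to it the following data, with $b,c,h$ evaluated at $t_j$:
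\[
\begin{array}{c|l|c|c|c}
\mbox{type}&&\gamma_j&\ell_j&K_j\\ \hline
\mathrm I& m\mbox{ odd},\ h\neq0&\nu&m\nu&-4h\\
\mathrm{II}& m\mbox{ odd},\ h=0&\nu&(2m+1)\nu&\pi m\,c\sgn b\\
\mathrm{III}& m\mbox{ even}&2\nu&0&G_m\,bc
\end{array}
\]
Here $G_m=\nu^{2-2\nu}\Gamma(\nu)^2(1+1/\cos\pi\nu)>0$. Let $(\gamma,\ell)$ be the lexicographically smallest pair $(\gamma_j,\ell_j)$. We call the zeros with this pair \emph{leading}; they all have the same type and order. Put
\begin{equation}\label{K}
K=\sum_{\text{leading }t_j}K_j\bigl(\kappa_je^{H(t_j)}\bigr)^{-\gamma}.
\end{equation}

\begin{theorem}\label{t2}
Let $\mu=0$ and $K\neq0$, and let $b\neq0$ at the zeros of $a$ of odd order. Then every escaping solution satisfies
\begin{equation}\label{law}
\rho(t)\sim e^{H(t)}\left(\frac{\gamma^{1+\ell}\,|K|}{T}\,\frac{t}{\ln^\ell t}\right)^{1/\gamma},\qquad t\to+\infty,
\end{equation}
and $x(t+kT)\to b(t)/a(t)$ as $k\to\infty$ whenever $a(t)\ne0$. Moreover, for some $R>0$ the following holds.
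\begin{enumerate}
\item If $K>0$, then $\mathcal E$ is open, its complement has finite area, and all nonescaping solutions satisfy $\limsup\rho\le R$.
\item If $K<0$ and there are leading zeros of type I, then all solutions satisfy $\limsup\rho\le R$.
\item In the remaining cases with $K<0$, the set $\mathcal E$ is nonempty and has zero area, and all nonescaping solutions satisfy $\liminf\rho\le R$.
\end{enumerate}
\end{theorem}

The proof uses only the form of the system (\ref{xy}). We first study the motion away from the zeros of $a$, then the passage through a zero, and finally the iterates of $F$.

Let $\theta\in[0,\pi]$ be the angle between the vectors $(x,y)$ and $(0,\sgn a)$. Thus $\theta\le\pi/2$ means $ay\ge0$.

\begin{lemma}\label{l1}
Let $\rho\asymp\rho_0$ on an interval $[t',t'']$, and put $w=\rho_0|a|$. Suppose that $1/w$ and $|\dot w|/w^2$ are sufficiently small there and that $\theta(t')\le\pi/2$. Then $\theta\le\pi/2$ on the whole interval, and with a constant $c_1>0$
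\begin{equation}\label{theta}
\theta(t)\le\theta(t')e^{-c_1\int_{t'}^tw}+O\Bigl(\frac1{w(t)}\Bigr),\qquad
\int_{t'}^{t''}\theta\,dt=O\Bigl(\frac{\theta(t')}{w(t')}+\int_{t'}^{t''}\frac{dt}w\Bigr).
\end{equation}
If $|a|$ is bounded below independently of $\rho_0$, then $x=b/a+O(1/\rho_0)$ after any fixed positive time.
\end{lemma}

\begin{proof}
By (\ref{phi}) we have $\dot\theta\le-|a|\rho\sin\theta+C_1$ almost everywhere. So $\theta$ cannot cross $\pi/2$, and $\dot\theta\le-c_1w\theta+C_1$. If $|\dot w|/w^2\le c_1/2$, the function $2C_1/(c_1w)$ is a supersolution, which proves the first estimate. The second follows from the first and from
\[
-\frac d{dt}\Bigl(w^{-1}e^{-c_1\int w}\Bigr)\ge\frac{c_1}2\,e^{-c_1\int w}.
\]
Finally, $\xi=x-b/a$ satisfies $\dot\xi=-(ay+h)\xi+O(1)$. By (\ref{theta}) we have $ay\asymp\rho_0$ after any fixed positive time, and the last claim follows.
\end{proof}

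The passage through a zero of odd order involves a delayed jump, a phenomenon known from the theory of slowly varying bifurcations \cite{hab}. What we need is the energy gained in the jump.

\begin{lemma}\label{l2}
Let $t_j\in(t',t'')$ be the only zero of $a$ in a fixed interval $[t',t'']$, with $b(t_j)\ne0$ if its order is odd. Suppose that $ay\ge0$ at $t'$ and that $\rho_0=\rho(t_j)\to\infty$. Then $ay\ge0$ outside an interval of length $o(1)$ around $t_j$, we have $ay>0$ at $t''$, and
\[
\Lambda:=\bigl[\ln\rho-H\bigr]_{t'}^{t''}=\bigl(K_j+o(1)\bigr)(\kappa_j\rho_0)^{-\gamma_j}(\ln\rho_0)^{-\ell_j}.
\]
\end{lemma}

\begin{proof}
The change $(x,y)\to(-x,-y)$ reverses the signs of $a,f_1,f_2$, and $x\to-x$ reverses those of $b,c,f_1$. Neither affects $ay$ or $K_j$. So we may assume that $t_j=0$, that $a>0$ on $[t',0)$, and that $b(0)\ge0$. Put
\[
\epsilon=(\kappa_j\rho_0)^{-\nu},\qquad N=\ln(\kappa_j\rho_0),\qquad L=N^\nu,\qquad V(\tau)=\nu\tau^{m+1}.
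\]
Then $\epsilon=e^{-V(L)}$. For every fixed $s$ we have $N^se^{-L}\to0$ and $N^s\epsilon=o(e^{-L})$.

We regard $\phi$ as a function of $\tau=t/\epsilon$. In the window $|\tau|\le N$ we have $\rho=\rho_0(1+O(\epsilon N))$, and (\ref{phi}) becomes
\begin{equation}\label{inner}
\phi'=(\pm\tau^m+\eta)\sin\phi+\epsilon\beta,\qquad \eta=O(\epsilon N^{m+1}),\quad\beta=b(0)+O(\epsilon N).
\end{equation}
The upper sign corresponds to odd $m$ and the lower sign to even $m$.

Outside the window $1/w=O(\epsilon N^{-m})$ and $|\dot w|/w^2=O(N^{-m-1})$. So Lemma \ref{l1} applies before the window and gives $\phi(-N)=O(\epsilon N^{-m})$. We show below that the value $\theta_+$ of $\theta$ at $\tau=N$ is small, so the lemma applies after the window too. This gives the claims about $ay$. By (\ref{rho}) and (\ref{theta}) it also gives
\begin{equation}\label{Lam}
\Lambda=\epsilon\int_{-N}^N(c\sin\phi\cos\phi-2h\sin^2\phi)\,d\tau+O(\epsilon\theta_+/N)+
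\begin{cases}O(\epsilon^2N),&m=1,\\ O(\epsilon^2/N),&m\ge2.\end{cases}
\end{equation}

As long as $|\phi|\le e^{-L/2}$, we have $\sin\phi=\phi\,(1+O(e^{-L}))$. Variation of constants in (\ref{inner}) then gives
\begin{equation}\label{lin}
\phi(\tau)=O(\epsilon N^{-m})+\epsilon\int_{-N}^\tau\bigl(b(0)+o(1)\bigr)e^{\pm(V(\tau)-V(s))}ds,
\end{equation}
where we used $\pm(V(\tau)-V(-N))\le0$ in the window.

\emph{Even $m$.} The function $\int_{-\infty}^\tau e^{V(s)-V(\tau)}ds$ is bounded and is $O(|\tau|^{-m})$ at infinity. Hence (\ref{lin}) holds in the whole window, with $\phi=O(\epsilon)$ and $\int|\phi|\,d\tau=O(\epsilon)$. Now (\ref{Lam}) gives
\[
\Lambda=\epsilon^2\Bigl(b(0)c(0)\iint_{s<\tau}e^{V(s)-V(\tau)}ds\,d\tau+o(1)\Bigr).
\]
Taking $V(\tau)$ and $V(\tau)-V(s)$ as new variables, we find that the double integral equals
\[
\nu^{2-2\nu}\,\Gamma(2\nu)\bigl(\mathrm B(\nu,\nu)+2\mathrm B(\nu,1-2\nu)\bigr)=G_m .
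\]

\emph{Odd $m$.} The second term in (\ref{lin}) is $O(\epsilon)$ for $\tau\le0$. For $\tau\ge0$ it is positive and comparable to $\epsilon e^{V(\tau)}$. Since $V(L)-V(L-1)\ge L-1$, formula (\ref{lin}) remains valid up to $\tau=L-1$, and
\[
\phi=O(e^{-L})\ \mbox{ on }[-N,L-1],\qquad 0<\phi(L-1)\asymp e^{V(L-1)-V(L)}.
\]
For $\tau\ge L-1$, equation (\ref{inner}) shows that $\phi'>0$ when $0\le\phi\le\pi$, and $\phi'<0$ when $\phi=\pi+\epsilon$. While $\phi<\pi$ it also gives $(\ln\tan\frac\phi2)'\ge\tau^m+\eta$. Thus either $\phi(L+1)\ge\pi$, or $\tan\frac12\phi(L+1)$ is at least a constant times $e^{V(L+1)-V(L)}\ge e^L$. In both cases
\[
\phi=\pi+O(e^{-L})\ \mbox{ on }[L+1,N].
\]
In particular $\theta_+=O(e^{-L})$, because now $a<0$.

The reversal therefore takes place on $[L-1,L+1]$. On this interval $\phi$ is bounded and $\sin\phi=\tau^{-m}\phi'+O(e^{-L})$. We integrate over it by parts and write $\doteq$ for equality up to $O(e^{-L})$:
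\begin{align*}
\int\sin^2\phi\,d\tau&\doteq\int\tau^{-m}(1-\cos\phi)'d\tau=2L^{-m}\bigl(1+O(1/L)\bigr),\\
\int\sin\phi\cos\phi\,d\tau&\doteq\int\tau^{-m}(\sin\phi)'d\tau\doteq m\int\tau^{-m-1}\sin\phi\,d\tau\\
&\doteq m\int\tau^{-2m-1}\phi'd\tau=\pi mL^{-2m-1}\bigl(1+O(1/L)\bigr).
\end{align*}
Replacing $c$ and $h$ in (\ref{Lam}) by their values at zero costs $O(\epsilon^2N^2)$. Hence
\[
\Lambda=\epsilon\Bigl(\frac{\pi m\,c(0)}{L^{2m+1}}(1+o(1))-\frac{4h(0)}{L^m}(1+o(1))+O(Ne^{-L})\Bigr).
\]
As $L\sim(\ln\rho_0)^\nu$, this is the claim for types I and II.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The statement is invariant under a shift of the time origin, so let $a(0)\ne0$. Consider the half-planes $S^\pm=\{\pm a(0)y\ge0\}$ and an orbit $X_k$ of $F$. Put $\rho_k=|X_k|$ and $\psi(\rho)=\rho^{-\gamma}\ln^{-\ell}\rho$. For large $\rho_k$ we have the following property, with a constant $c_2>0$.

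\begin{itemize}
\item[$(+)$] If $X_{k-1}\in S^+$, then $X_k$ and $X_{k+1}$ are interior points of $S^+$, and
\[
\ln\rho_{k+1}-\ln\rho_k=(K+o(1))\psi(\rho_k),\qquad \det DF(X_k)\le e^{-c_2\rho_k}.
\]
\end{itemize}
Indeed, if $a$ has no zeros, Lemma \ref{l1} gives $\dot y=hy+bc/a+f_2+O(1/\rho_k)$ and $\rho=|y|+O(1/\rho_k)$ on $[kT,(k+1)T]$. Integration leads to (\ref{Kreg}). If $a$ has zeros, we cut the period into intervals with one zero each and apply Lemma \ref{l2} in turn. By (\ref{rough}) we have $\rho(kT+t_j)\sim\rho_ke^{H(t_j)}$, which leads to (\ref{K}). Finally, the divergence of (\ref{xy}) is $-ay$. We have $ay\ge0$ outside a set of times of measure $o(1)$, and $ay\asymp\rho_k$ on a fixed interval. This bounds the Jacobian.

The pair $(-x(-t),-y(-t))$ solves (\ref{xy}) with the coefficients $a,-b,-c,-h,f_1,f_2$ taken at $-t$. Put $K^-=K$ if there are leading zeros of type I, and $K^-=-K$ otherwise. The constant of the reversed system is $-K^-$, so $(+)$ for that system gives:
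\begin{itemize}
\item[$(-)$] If $X_{k+2}\in S^-$, then $X_{k+1}$ and $X_k$ are interior points of $S^-$, and
\[
\ln\rho_{k+1}-\ln\rho_k=(K^-+o(1))\psi(\rho_k),\qquad \det DF(X_k)\ge e^{c_2\rho_k}.
\]
\end{itemize}

Let $C_2$ bound $|\ln\rho_{k+1}-\ln\rho_k|$ whenever one of the two radii is large. Fix $R_0>2C_2/c_2$ so large that for $\rho_k\ge R_0$ both properties hold with $|o(1)|<|K|/2$. Call a maximal interval of indices $k\ge0$ with $\rho_k\ge R_0$ a \emph{run}. Once an orbit has entered $S^+$, it stays there until the run ends. So the steps $k\to k+1$ issuing from a run are, in this order, steps of kind $(-)$, at most three exceptional steps, and steps of kind $(+)$. Any of these groups may be empty.

\emph{Infinite runs.} Eventually all steps are of one kind. The corresponding constant $K$ or $K^-$ must be positive, since otherwise $\rho_k$ would fall below $R_0$. Hence $\rho_k\to\infty$ and
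\[
\frac1{\psi(\rho_{k+1})}-\frac1{\psi(\rho_k)}\to\gamma|K| .
\]
It follows that $\rho_k^\gamma\ln^\ell\rho_k\sim\gamma|K|k$ and $\ln\rho_k\sim\gamma^{-1}\ln k$. Together with (\ref{rough}) this proves (\ref{law}). The limit of $x$ follows from Lemma \ref{l1} for the system or its reversal. An orbit without an infinite run has $\rho_k<R_0$ infinitely often.

\emph{Finite runs.} Every finite run, except possibly the first, begins and ends with $\rho_k\le e^{C_2}R_0$. In cases 1 and 2 the sequence $\rho_k$ in a run is, apart from the exceptional steps, monotone or first decreasing and then increasing. So it is bounded by $e^{4C_2}R_0$. In case 2 there are no infinite runs. This proves the statements about $\limsup\rho$.

\emph{The set $\mathcal E$ in case 1.} All points of $S^+$ with $\rho>e^{3C_2}R_0$ escape, and if $K^->0$ then all points with $\rho>e^{3C_2}R_0$ escape. Every escaping orbit enters the interior of the relevant set, so $\mathcal E$ is open. A distant nonescaping point $X_0$ has $X_2\in S^-$, and therefore $\det DF(X_0)\ge e^{c_2|X_0|}$. The diffeomorphism $F$ sends the ring $j\le\rho<j+1$ into a disc of radius $O(j)$. Hence the nonescaping points of this ring have area $O(j^2e^{-c_2j})$, which is summable.

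\emph{The set $\mathcal E$ in case 3.} Here $K<0<K^-$. Let $Z$ be the set of points whose forward orbits stay in the closed set $S^-\cap\{\rho\ge R_0\}$. Then $\mathcal E=\bigcup_{k\ge0}F^{-k}Z$. On $Z$ we have $\det DF^k\ge e^{c_2R_0k}$, while $F^k$ sends a bounded part of $Z$ into a disc of area $O(e^{2C_2k})$. Thus $Z$ has zero area.

To see that $Z$ is nonempty, take points $Y_j\in S^-$ tending to infinity. By $(-)$, the backward orbit of $Y_j$ stays in $S^-$ and, after its first step, decreases in norm until it reaches a point $Z_j$ of the ring $R_0\le\rho\le e^{C_2}R_0$. The number of steps needed tends to infinity with $j$. So every limit point of the sequence $Z_j$ belongs to $Z$.
\end{proof}

We now apply these theorems to the three families of tensors considered in \cite{bmt}.

\subsection{Principal third axis}\label{s-two}
Let $\I_{13}=\I_{23}=0$, and denote the principal moments by $I_1$, $I_2$ and $I_3=\I_{33}$. For an asymmetric body the nondegeneracy conditions hold automatically.

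\begin{corollary}\label{cor}
Let $I_1,I_2,I_3$ be distinct and let $g$ be any nonconstant analytic periodic function. Then escaping solutions exist, and all of them obey (\ref{law}). If $I_3$ is the largest or the smallest moment, $\mathcal E$ is open and its complement has finite area. If $I_3$ is the intermediate moment, $\mathcal E$ has zero area.
\end{corollary}

\begin{proof}
We have $u=\bigl(0,0,\I_{12}(1-g^2)+(\I_{11}-\I_{22})g\bigr)\not\equiv0$. So $e_2$ is a constant eigenvector of $\I$, and $h=\Omega_{12}=\Omega_{20}=0$. The upper $2\times2$ block of $J/\delta$ has eigenvalues $I_1$ and $I_2$. Therefore
\[
bc+af_2=z^2\bigl((J_{22}-J_{00})(J_{22}-J_{11})-J_{01}^2\bigr)=\frac{\alpha^2}M\,(I_3-I_1)(I_3-I_2).
\]
In particular, $bc$ has the sign of $(I_3-I_1)(I_3-I_2)$ at every zero of $a$. No zero is of type I, so $K$ has this sign in both (\ref{Kreg}) and (\ref{K}). It remains to apply Theorem \ref{t2}.
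\end{proof}

For $\I=\mathrm{diag}(I_1,I_2,I_3)$ and $g=\cos t$ there are two simple zeros of type II, at which
\[
b=\frac{\alpha(I_3-I_1)}{\sqrt{I_2I_3}},\qquad c=\frac{\alpha(I_3-I_2)}{\sqrt{I_2I_3}},\qquad\kappa=\frac{|I_1-I_2|}{I_2\sqrt{I_3}} .
\]
Thus $\gamma=1/2$, $\ell=3/2$ and $|K|=2\pi|c|\kappa^{-1/2}$. On the section $t=2\pi k$ every escaping orbit satisfies
\begin{equation}\label{diag}
|r_k|\sim\frac{\pi^2\alpha^2(I_3-I_2)^2}{8I_3|I_1-I_2|}\,\frac{k^2}{\ln^3k},\qquad q_k\to\alpha\,\frac{I_3-I_1}{I_1-I_2}.
\end{equation}
For $\I=\mathrm{diag}(1,2,4)$ and $\alpha=0.1$ the limit is $-0.3$, to be compared with the fitted value $-0.300263$ in \cite{bmt}. The quadratic fit for $r_k$ given there misses the logarithmic factor.

According to \cite{bmt}, noncompact curves occur for $I_1<I_2<I_3$ and $I_1>I_2>I_3$, and all trajectories are bounded for the other orderings. Corollary \ref{cor} shows that escape is equally typical for $I_2<I_1<I_3$ and $I_2>I_1>I_3$. It also shows that unbounded solutions exist for the last two orderings, although the escaping ones form a null set.

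For the same tensors and $g=\cos^mt$, the order of growth is $t^{m+1}/\ln^{2m+1}t$ if $m$ is odd and $t^{(m+1)/2}$ if $m$ is even. So trigonometric polynomials produce arbitrarily high powers of $t$.

\subsection{One product of inertia}\label{s-three}
Let
\begin{equation}\label{ID}
\I=\begin{pmatrix}A&0&D\\0&B&0\\D&0&C\end{pmatrix},\qquad D\neq0,
\end{equation}
and put
\[
Q=C(A-B)-D^2,\qquad P=BD^2+Q(A-B),\qquad\Delta=(A-B)(C-B)-D^2 .
\]
Then
\begin{equation}\label{hD}
u=\bigl(-Dg,-D,(A-B)g\bigr),\quad U:=(\I u,u)=BD^2+Pg^2,\quad h=-\frac{\alpha D\Delta g}U .
\end{equation}
Take $g=\cos t$. Then $\mu=0$ and $a$ has no zeros, so the growth is linear whenever $K\ne0$.

To compute $K$, choose $e_2=u/\sqrt U$ and write $v=\Delta g^2/U$. We have $M=BC+(Q+BC)g^2$, $a=\sqrt U/M$, $z\delta=\alpha/\sqrt M$ and
\begin{gather*}
J_{00}/\delta=B+BQ/M,\qquad J_{22}/\delta=B+Qv,\qquad \operatorname{tr}J/\delta=A+B+C,\\
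\Omega_{12}=-\frac{BDQ\,\dot g}{U\sqrt M},\qquad z\Omega_{20}=-\frac{\alpha BD(Q+BC)\,\dot g}{M\sqrt U}.
\end{gather*}
The identities
\[
BQ^2+(Q+BC)U=PM,\quad CU-Q^2g^2=D^2M,\quad Q(A+C-2B)=P+C\Delta
\]
remove $M$ from the integrand of (\ref{Kreg}):
\[
\frac{bc}a+f_2=\alpha^2\,\frac{\Delta-(2P+C\Delta)v+2Q^2v^2}{\sqrt U}
+\frac d{dt}\left[\frac{\alpha\Delta g}{D\sqrt U}\Bigl(C-\frac{2Q^2g^2}{3U}\Bigr)\right].
\]
Integration by parts now gives
\begin{equation}\label{KD}
K=\alpha^2\int_0^{2\pi}\frac{e^{-H}}{\sqrt U}\Bigl(\Delta-2(A+C-2B)Qv+\frac83Q^2v^2\Bigr)dt .
\end{equation}
If $K>0$, every escaping orbit satisfies
\[
\frac{(q_k,r_k)}k\to\frac{K\,(-D,\;A-B)}{\sqrt{BD^2+P}} .
\]

As an illustration, take the values $(A,B,C,D)=(1,2,4,0.1)$ and $\alpha=\pm0.4$ of \cite{bmt}. Since $H(t+\pi)=-H(t)$, the factor $e^{-H}$ in (\ref{KD}) may be replaced by $\cosh H$, which lies between $1$ and $1.003$. Without this factor the integral reduces to complete elliptic integrals, which give $K\approx2.7$. Hence $q_k/r_k\to0.1$ and $\lim r_k/k\approx-1.34$. The slopes fitted in \cite{bmt} on the finite range $200\le k\le900$, read per iteration, are about $-0.146$ for $q_k$ and $-1.46$ for $r_k$.

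\subsection{Two products of inertia}
The last example in \cite{bmt} is
\[
\I=\begin{pmatrix}1&0&0.5\\0&2&0.3\\0.5&0.3&4\end{pmatrix},\qquad g=\cos t .
\]
Formula (\ref{ah}) gives, with exact coefficients,
\[
-\frac h\alpha=\frac{-0.075-1.035g+1.023g^2-0.045g^3}{0.5-0.3g+4.75g^2-0.6g^3+0.09g^4}.
\]
Only the even part in $g$ contributes to the mean. In terms of $s=g^2\in[0,1]$ it equals
\[
\frac{-0.0375-0.15525s+4.218s^2+0.06507s^3}{0.25+4.66s+22.2925s^2+0.495s^3+0.0081s^4}.
\]
Clearing the denominator shows that it is at least $-0.15$ everywhere, positive for $s\ge1/4$, and greater than $0.11$ for $s\ge1/2$. The inequality $s<1/4$ holds for one third of the period, and $s\ge1/2$ for one half. Thus
\[
-\mu/\alpha\ge0.11/2-0.15/3>0 .
\]
By Theorem \ref{t1}, for every $\alpha<0$ all fast motions accelerate exponentially. This is the growth that was fitted by sixth-degree polynomials at $\alpha=-0.45$ in \cite{bmt}. For every $\alpha>0$ all motions eventually stay in one bounded region.

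\subsection{Strange attractors}
By a strange attractor we mean a compact invariant set that has a dense orbit with a positive Lyapunov exponent and whose basin has nonempty interior. We use the theorem of Mora and Viana \cite{mv} in the following form. Suppose that a smooth one-parameter family of surface diffeomorphisms unfolds a quadratic homoclinic tangency with nonzero speed. Suppose also that the multipliers $0<\lambda_s<1<\lambda_u$ of the saddle satisfy $\lambda_s\lambda_u<1$ and $\ln\lambda_s/\ln\lambda_u\notin\mathbb Q$; the last condition provides smooth linearizing coordinates. Then strange attractors exist for a set of nearby parameters of positive Lebesgue measure.

\begin{theorem}\label{t3}
Take the tensor (\ref{ID}) with $A<B<C$ and $B$ sufficiently close to $A$. Let $\alpha=1$ and $g=1+\varepsilon\cos(2\pi t/T)$ with $T$ sufficiently large. There are arbitrarily small $\varepsilon>0$ such that, for a set of values $D>0$ of positive measure, the Poincar\'e map has a strange attractor and all sufficiently fast motions accelerate exponentially.
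\end{theorem}

\begin{proof}
Here $\Delta<0$ and $g>0$, so $h>0$ by (\ref{hD}). The last claim thus follows from Theorem \ref{t1}. We find a homoclinic tangency by Melnikov's method \cite{gh}.

Put $\sigma=(B-A)/(C-A)\in(0,1)$ and $\chi=g/\sqrt{Ag^2+B}$. At $D=0$, in the variables $\xi=gq$ and $\zeta=\chi r$, equations (\ref{eul}) read
\[
\dot\xi=\frac{\dot\chi}\chi\,\xi+\frac{(C-A)\chi}g\,\zeta(1+\sigma\xi),\qquad
\dot\zeta=\frac{\dot\chi}\chi\,\zeta-\frac{(C-A)\chi}g\,\frac\sigma C\,\xi(1+\xi).
\]
At $\varepsilon=0$ this is an integrable case of \cite{nar14}, with the first integral
\[
\mathcal H=\frac{C\zeta^2}{2\sigma}+W(\xi),\qquad W(\xi)=\int_{-1}^\xi\frac{s(1+s)}{1+\sigma s}\,ds .
\]
The point $(-1,0)$ is a saddle with a homoclinic loop in $\{\mathcal H=0,\ \xi>-1\}$. We parametrize the loop so that $\xi$ is even in $t$. For $D=\varepsilon d$ the splitting of the separatrices at phase $t_0$, measured by $\mathcal H$, is
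\begin{equation}\label{mel}
\varepsilon\bigl(d\,\mathcal M_1+\mathcal M_2\sin(2\pi t_0/T)+O(\varepsilon)\bigr),
\end{equation}
with a remainder that is smooth in $t_0$, $d$ and $\varepsilon$. Let us check that both coefficients are nonzero.

At $D=0$ we have $\dot{\mathcal H}=(\dot\chi/\chi)\,Y$, where $Y=C\zeta^2/\sigma+\xi^2(1+\xi)/(1+\sigma\xi)$. Along the loop $Y$ is positive, even and exponentially decaying. Therefore
\[
\mathcal M_2=-\frac{2\pi B}{T(A+B)}\int_{-\infty}^\infty Y\cos\frac{2\pi t}T\,dt\neq0
\]
for large $T$.

At $g=1$ the equations are
\begin{align*}
(A+B)\dot q+D\dot r&=(C-A)\,r(1+\sigma q)+D(1+q-r^2),\\
C\dot r+D\dot q&=-(B-A)\,q(1+q)+Dqr .
\end{align*}
Taking the first-order term in $D$ of $\dot{\mathcal H}$, we get
\[
(A+B)\,\mathcal M_1=\int_{-\infty}^\infty\Bigl(\frac r\sigma\,(qr-\dot q)+W'(q)(1+q-r^2-\dot r)\Bigr)dt .
\]
On the loop $W'(q)=-C\dot r/\bigl((B-A)(1+\sigma q)\bigr)$. We use this in the term $W'(q)(1+q)$, integrate the two terms with $\dot r$ by parts, and substitute $\dot q$ from the unperturbed equation. The result is
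\[
(A+B)\,\mathcal M_1=\frac1\sigma\int_{-\infty}^\infty r^2\Bigl(q+\frac12+O(\sigma)\Bigr)dt .
\]
As $\sigma\to0$, we have $-W\to(1+q)^2(1-2q)/6$. So the normalized measure $r^2dt$ tends to the one proportional to $(1+q)\sqrt{1-2q}\,dq$ on $[-1,1/2]$. The mean of $q+1/2$ for this measure is $5/14$. Hence $\mathcal M_1>0$ for small $\sigma$.

At $d_0=|\mathcal M_2|/\mathcal M_1$ the leading term of (\ref{mel}) has a zero of order exactly two in $t_0$, and its derivative in $d$ is nonzero. By the implicit function theorem there is a quadratic tangency at some $d=d(\varepsilon)=d_0+O(\varepsilon)$, and it unfolds with nonzero speed in $d$.

It remains to examine the multipliers. At $g=1$ the point $(q,r)=(-1,0)$ is an equilibrium for all $D$, and the divergence there is $-ay=-(\I\omega,u)/M=-BD/M$. The first-order response to the forcing has zero mean. Therefore, at the tangency,
\[
\ln(\lambda_s\lambda_u)=-\frac{BTd_0}{C(A+B)}\,\varepsilon+O(\varepsilon^2)<0 .
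\]
The ratio $\ln\lambda_s/\ln\lambda_u$ is continuous in $\varepsilon$, equals $-1$ at $\varepsilon=0$, and differs from $-1$ for small $\varepsilon>0$. So it is irrational for arbitrarily small $\varepsilon$. For these values the theorem of Mora and Viana applies to the family with parameter $D$.
\end{proof}

\section{Conclusion}
A rapidly rotating Bilimovich body follows the steady rotation of the frozen Suslov problem about the axis $n\times\I n$. The mean work of the constraint along this rotation determines the exponent $\mu$. When $\mu=0$, the energy balance is decided by the short episodes in which $n$ meets a principal axis, or by the next-order drift if there are no such episodes. This accounts for all three kinds of noncompact curves seen in \cite{bmt} and gives the exact laws of motion along them. Theorems \ref{t1} and \ref{t2} hold for any system of the form (\ref{xy}) with analytic periodic coefficients and $a\not\equiv0$.

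Several questions remain open. At $\mu=0$ we have not treated the degenerate cases in which $K=0$ or $b$ vanishes at a zero of odd order. For the intermediate axis we have shown that almost every solution returns to a fixed bounded region infinitely often, but not that it is bounded. Finally, Theorem \ref{t3} concerns weak forcing, so the particular attractor computed in \cite{bmt} at $g=\cos t$ is still known only numerically.

\end{document}
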